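\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Computable randomness and monotone functions]{Computable randomness and monotone functions:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Galicki's theorem that the computably random points of $\R^n$ are exactly the common points of differentiability of the computable monotone functions from $\R^n$ to $\R^n$.
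\end{abstract}

\maketitle

\section{Introduction}

A function $f:\R^n\to\R^n$ is \emph{monotone} when $\ip{f(x)-f(y)}{x-y}\ge0$ for all $x$ and $y$. Mignot \cite{Mignot} proved that such functions are differentiable almost everywhere. For computable functions of one variable, Brattka, Miller and Nies identified the exceptional points.

\begin{theorem}[Theorem 4.1 in \cite{BMN}]\label{t_line}
A point of $[0,1]$ is computably random if and only if all computable nondecreasing functions $[0,1]\to\R$ are differentiable there.
\end{theorem}

\noindent Galicki extended this to every dimension, and it is his theorem that we reprove.

\begin{theorem}[Galicki \cite{G15}]\label{t_main}
For $n\ge1$ and $z\in\R^n$, the following are equivalent:
\begin{enumerate}
\item $z$ is computably random;
\item all computable monotone functions $f:\R^n\to\R^n$ are differentiable at $z$.
\end{enumerate}
\end{theorem}

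The only earlier proof we know of is Galicki's (\cite{G15}; see also \cite{G16}). It derives (1)$\Rightarrow$(2) from a preservation lemma for Lipschitz maps, an effective Sard theorem and the effective Rademacher theorem of Galicki and Turetsky \cite{GT}. The last of these rests on a relativised form of Theorem \ref{t_line}, a van Lambalgen theorem and the classical Rademacher theorem. For (2)$\Rightarrow$(1) it uses Brenier's theorem and an effective version of it, McCann's Jacobian theorem, Caffarelli's regularity theory for the Monge--Amp\`ere equation and a specially built oscillating martingale.

None of these results is assumed here. In Section \ref{s_forward} we obtain (1)$\Rightarrow$(2) from a volume estimate and martingale convergence, proving the effective Rademacher theorem on the way. In Section \ref{s_back} we obtain (2)$\Rightarrow$(1) by minimising an explicit functional and comparing the minimiser with a paraboloid. Besides basic real and computable analysis, we use only invariance of domain and the two textbook properties of martingales in Fact \ref{f_mart}.

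\section{Differentiability at computably random points}\label{s_forward}

\subsection{Dyadic grids and overview of the proof}

We write $\lambda$ for Lebesgue measure and $B(x,r)$ for a closed ball. A \emph{cube} is a set $c+[0,s)^n$. For $t\in\Q^n$, the \emph{grid} $\D^t$ consists of the cubes $t+2^{-k}(m+[0,1)^n)$ with $m\in\Z^n$ and $k\ge0$. Its cube of side $2^{-k}$ containing $x$ is $Q^t_k(x)$. A \emph{martingale} on $\D^t$ is a function $M:\D^t\to[0,\infty)$ whose value at each cube is the mean of its values at the $2^n$ children of that cube.

A point $z$ is \emph{computably random} if $\sup_kM(Q^0_k(z))<\infty$ for every computable martingale $M$ on $\D^0$. This agrees with the usual definition through the interleaved binary expansions of the fractional part of $z$. Indeed, dyadic subcubes of a unit cube correspond to strings of length divisible by $n$, and a martingale on strings can at most double in one step.

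\begin{fact}\label{f_mart}
Let $z\in\R^n$.
\begin{enumerate}
\item[(a)] If $z$ is computably random, then $M(Q^0_k(z))$ converges for every computable martingale $M$ on $\D^0$ \textup{(Theorem 7.1.3 in \cite{DH})}.
\item[(b)] If it is not, then $M(Q^0_k(z))$ is unbounded for some computable martingale $M$ with the \emph{savings property}: for a constant $c$, we have $M(R)\ge M(Q)-c$ whenever $R\subseteq Q$ \textup{(Section 3.2 in \cite{BMN})}.
\end{enumerate}
\end{fact}

\emph{For the rest of this section, $z$ is a fixed computably random point.} The choice of grid does not matter. This follows from a general theorem of Rute (Section 7 in \cite{Rute}), but the standard direct argument is short.

\begin{lemma}\label{l_grid}
If $M$ is a computable martingale on $\D^t$, then $M(Q^t_k(z))$ converges to a finite limit.
\end{lemma}

\begin{proof}
By (a), it is enough to show that $z-t$ is computably random. If it is not, (b) gives a computable martingale $M'$ on $\D^t$ that has the savings property, is unbounded along $z$, and may be taken to vanish outside $Q^t_0(z)$. Put $h_k(x)=M'(Q^t_k(x))$. By the savings property $|h_{k+1}-h_k|\le2^nc$. For $P\in\D^0$, only the cubes of side $2^{-k}$ that meet $\partial P$ contribute to $\int_P(h_{k+1}-h_k)\,d\lambda$, so this integral is $O(2^{-k})$ uniformly in $P$. Hence
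\[
N(P)=\lim_k\frac1{\lambda(P)}\int_Ph_k\,d\lambda
\]
is a computable martingale on $\D^0$. Being computably random, $z$ has no rational coordinate. So each $Q^t_k(z)$ contains some $Q^0_j(z)$, and then $N(Q^0_j(z))\ge h_k(z)-c$. Thus $N$ is unbounded along $z$, a contradiction.
\end{proof}

We pass from cubes to balls by the well-known one third trick, as do \cite{Nies} and \cite{G15}. The sets $2^{-k}\Z$ and $\frac13+2^{-k}\Z$ are at distance $2^{-k}/3$, so a closed interval of length $2^{-k}/4$ misses one of them. Applying this in each coordinate, we choose for every $k$ a cube $C_k$ of side $2^{-k}$, from one of the $2^n$ grids $\D^t$ with $t\in\{0,\frac13\}^n$, such that
\begin{equation}\label{e_third}
B(z,2^{-k-3})\cup Q^0_{k+3}(z)\subseteq C_k.
\end{equation}
This choice need not be effective.

The proof now has two ingredients. The \emph{growth property} says that a computable monotone function has bounded difference quotients at $z$. Each of its coordinates is therefore squeezed between two computable Lipschitz functions that agree at $z$. The \emph{flatness property} of bounded martingales shows that these two functions are differentiable at $z$.

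\subsection{Growth property}

As in Minty's work \cite{Minty}, we add the identity to $f$ to make it invertible.

\begin{lemma}\label{l_growth}
If $f:\R^n\to\R^n$ is computable and monotone, then $|f(x)-f(z)|=O(|x-z|)$ as $x\to z$.
\end{lemma}

\begin{proof}
Let $g(x)=f(x)+x$. Then
\begin{equation}\label{e_expand}
\ip{g(x)-g(y)}{x-y}\ge|x-y|^2,\quad\text{and so}\quad|g(x)-g(y)|\ge|x-y|.
\end{equation}
Thus $g$ is injective and has closed range. By invariance of domain (a continuous injection $\R^n\to\R^n$ is open), $g$ is onto. Its inverse is $1$-Lipschitz. It is also computable: to approximate $g^{-1}(y)$, search for a rational $x$ with $g(x)$ close to $y$.

Consider the Borel measure $\nu(E)=\lambda(g(E))$. If $H$ is a hyperplane, then by \eqref{e_expand} each line orthogonal to $H$ meets $g(H)$ at most once, so $\nu(H)=0$ by Fubini's theorem. For a rational cube $Q$, it follows that $\nu(Q)$ is the Lebesgue measure both of the $\Sigma^0_1$ set $g(\operatorname{int}Q)$ and of the effectively bounded $\Pi^0_1$ set $g(\overline Q)$. Hence $\nu(Q)$ is computable uniformly in $Q$, and $\nu(Q)/\lambda(Q)$ is a computable martingale on every grid. Lemma \ref{l_grid} gives $\nu(C_k)=O(2^{-nk})$, so $\nu(B(z,2r))=O(r^n)$ as $r\to0$ by \eqref{e_third}.

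Let $r=|x-z|>0$. Since $g^{-1}$ is $1$-Lipschitz, $g(B(z,2r))$ contains every ball of radius $r$ centred on the curve $g([z,x])$. This curve meets every hyperplane that crosses the segment $[g(z),g(x)]$ orthogonally. By Fubini's theorem again,
\[
\omega\,r^{n-1}\,|g(x)-g(z)|\le\nu(B(z,2r))=O(r^n),
\]
where $\omega$ is the volume of the unit ball of $\R^{n-1}$ (with $\omega=1$ if $n=1$).
\end{proof}

\subsection{Flatness property}

The next argument is a form of the Doob decomposition of $M^2$.

\begin{lemma}\label{l_flat}
Let $M$ be a bounded computable martingale on $\D^t$ and let $m\ge1$. Let $V(Q)$ be the mean of $(M(R)-M(Q))^2$ over the $2^{nm}$ cubes $R$ lying $m$ generations below $Q$. Then $V(Q^t_k(z))\to0$.
\end{lemma}

\begin{proof}
Let $S_i(Q)$ be the mean of $M^2$ over the cubes $i$ generations below $Q$, so that $V=S_m-S_0$. Take an integer $b\ge\sup M^2$ and put
\[
N(Q)=\sum_{i=0}^{m-1}\bigl(b-S_i(Q)\bigr)+\sum_{P\in\D^t,\ P\supsetneq Q}V(P).
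\]
Both sums are nonnegative. Passing from $Q$ to the mean over its children replaces each $S_i(Q)$ by $S_{i+1}(Q)$, so the first sum loses $V(Q)$, while the second gains $V(Q)$. Thus $N$ is a computable martingale. It is bounded along $z$, and so $\sum_kV(Q^t_k(z))<\infty$.
\end{proof}

\begin{proposition}[effective Rademacher theorem, first proved in \cite{GT}]\label{p_rad}
Every computable Lipschitz function $u:\R^n\to\R$ is differentiable at $z$.
\end{proposition}

\begin{proof}
For a cube $Q=c+[0,s)^n$, define the \emph{slope} $A_u(Q)\in\R^n$ by letting its $i$th coordinate be the mean of $(u(x+se_i)-u(x))/s$ over the face $\{x\in Q:x_i=c_i\}$. By telescoping, $A_u(Q)$ is the mean of the slopes of the children of $Q$. So each coordinate of $A_u$, increased by an integer Lipschitz constant of $u$, is a bounded computable martingale on every grid. In particular $a=\lim_kA_u(Q^0_k(z))$ exists.

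Write $C_k=c_k+2^{-k}[0,1)^n$ and $a_k=A_u(C_k)$, and define
\[
u_k(y)=2^k\bigl(u(c_k+2^{-k}y)-u(c_k)\bigr)-\ip{a_k}{y}\qquad(y\in[0,1]^n).
\]
These functions are uniformly Lipschitz and vanish at $0$. For every cube $R\subseteq[0,1)^n$,
\begin{equation}\label{e_scale}
A_{u_k}(R)=A_u(c_k+2^{-k}R)-a_k.
\end{equation}
If $R\in\D^0$ is fixed, the right side tends to $0$ by Lemma \ref{l_flat}, applied in each of the $2^n$ grids. So any uniform limit $w$ of a subsequence of $(u_k)$ has slope $0$ on all dyadic subcubes of $[0,1)^n$. Summing along a row of such cubes, we see that $w$ has the same mean on the two end faces of the row. Taking thinner and thinner rows shows that $w$ is constant in each coordinate direction, so $w=0$. By the Arzel\`a--Ascoli theorem, $\|u_k\|_\infty\to0$.

By \eqref{e_third}, $Q^0_{k+3}(z)=c_k+2^{-k}R_k$ for a cube $R_k\subseteq[0,1)^n$ of side $1/8$. The coordinates of $A_{u_k}(R_k)$ have absolute value at most $16\|u_k\|_\infty$, so \eqref{e_scale} gives $a_k\to a$. Finally, if $2^{-k-4}<|x-z|\le2^{-k-3}$, then $x,z\in C_k$ and
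\[
|u(x)-u(z)-\ip{a_k}{x-z}|\le2^{1-k}\|u_k\|_\infty\le32\,\|u_k\|_\infty\,|x-z|.
\]
Hence $u$ is differentiable at $z$ with gradient $a$.
\end{proof}

\subsection{Main result}

We conclude with the envelopes that Mal\'y \cite{Maly} used to deduce Stepanov's theorem from Rademacher's.

\begin{proof}[Proof of Theorem \ref{t_main}, $(1)\Rightarrow(2)$]
Let $u$ be a coordinate of a computable monotone function. By Lemma \ref{l_growth}, there are an integer $L$ and a closed rational cube $D$, with $z$ in its interior, such that $|u(y)-u(z)|\le L|y-z|$ for $y\in D$. The functions
\[
u^-(x)=\min_{y\in D}\bigl(u(y)+L|x-y|\bigr),\qquad u^+(x)=\max_{y\in D}\bigl(u(y)-L|x-y|\bigr)
\]
are computable and $L$-Lipschitz, so they are differentiable at $z$ by Proposition \ref{p_rad}. On $D$ we have $u^-\le u\le u^+$, with equality at $z$. Thus $u^+-u^-$ has a local minimum at $z$, the two gradients agree there, and $u$ is differentiable at $z$.
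\end{proof}

\section{Monotone maps from a minimisation problem}\label{s_back}

A martingale that is unbounded along $z$ gives a measure $\mu$ for which $\mu(B(z,r))/r^n$ is unbounded. On the real line one then takes the distribution function of $\mu$, as in \cite{BMN}. Galicki's substitute in $\R^n$ is an optimal transport map, and he needs regularity theory to prove it continuous.

However, the map does not have to transport $\mu$ anywhere. It only has to be steep where $\mu$ is dense. We can therefore optimise over a class of maps that are continuous from the outset.

\subsection{Convex conjugates}

Let $\mu$ be a Borel probability measure on $Y=[0,1]^n$. Fix an integer $K\ge1$ and put $\eps=1/(8K)$. Let
\[
\V=\{v:Y\to\R\ :\ v(y)-\eps|y|^2\text{ is convex and $n$-Lipschitz}\}.
\]
This class is closed under averages, maxima of two functions and addition of constants. For $v\in\V$ and $x\in\R^n$, let
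\[
v^*(x)=\max_{y\in Y}\bigl(\ip xy-v(y)\bigr).
\]
Since $v$ is strictly convex, the maximum is attained at exactly one point $f_v(x)\in Y$. Thus
\begin{equation}\label{e_support}
v(y)\ge v(f_v(x))+\ip{x}{y-f_v(x)}\qquad(x\in\R^n,\ y\in Y).
\end{equation}
Adding \eqref{e_support} for the pairs $(x,f_v(x'))$ and $(x',f_v(x))$ shows that $f_v$ is monotone.

We select $v$ by minimising
\[
J(v)=\int v^*\,d\mu+\log\int_Ye^{v}\,d\lambda.
\]
The functional $J$ is $2$-Lipschitz in the supremum norm, and adding a constant to $v$ does not change it. The set $\V_0=\{v\in\V:v(0)=0\}$ is compact by the Arzel\`a--Ascoli theorem, so it contains a minimiser of $J$ over $\V$. It contains only one. Indeed, the first term of $J$ is convex in $v$, and by the Cauchy--Schwarz inequality
\[
\log\int_Ye^{(v+w)/2}\,d\lambda<\frac12\log\int_Ye^v\,d\lambda+\frac12\log\int_Ye^w\,d\lambda
\]
unless $v-w$ is constant. We call this minimiser $v_K$ and write $f_K=f_{v_K}$.

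\subsection{The main idea}

If $f_K$ is not steep at $z$, then a paraboloid from $\V$ touches $v_K$ from below with room to spare. Raising it by about $r^2$ costs $O(r^{n+2})$ in the second term of $J$ and saves about $r^2\mu(B(z,\eps r))$ in the first.

\begin{lemma}\label{l_key}
Let $z\in Y$, and suppose that $\ip{f_K(x)-f_K(z)}{x-z}\le K|x-z|^2$ for all $x$ in a neighbourhood of $z$ in $\R^n$. Then $\mu(B(z,r))=O(r^n)$ as $r\to0$.
\end{lemma}

\begin{proof}
Write $v=v_K$, $f=f_K$ and $p=f(z)$. Adding \eqref{e_support} for the pairs $(x,y)$ and $(z,f(x))$, we get for $y\in Y$ and $x$ near $z$
\[
v(y)-v(p)-\ip z{y-p}\ge\ip{x-z}{y-f(x)}\ge\ip{x-z}{y-p}-K|x-z|^2.
\]
When $y$ is near $p$ we may take $x=z+(y-p)/(2K)$, and the right side becomes $2\eps|y-p|^2$. So the paraboloid
\[
q(y)=v(p)+\ip z{y-p}+\eps|y-p|^2
\]
satisfies $v(y)-q(y)\ge\eps|y-p|^2$ for $y\in Y$ near $p$.

The function $q(y)-\eps|y|^2$ is affine with gradient $z-2\eps p\in[-1,1]^n$. Hence $q\in\V$ and $v-q$ is convex. As $v-q$ vanishes at $p$, convexity along segments from $p$ shows that $v-q\ge0$ on $Y$, and that $v-q\ge\eps r^2$ on $Y\setminus B(p,r)$ for all small $r>0$. For such $r$ let
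\[
w=\max(v,\,q+\eps r^2)\in\V.
\]
Then $0\le w-v\le\eps r^2$, and $w=v$ outside $B(p,r)$. Consequently
\[
\log\int_Ye^w\,d\lambda-\log\int_Ye^v\,d\lambda=O(r^{n+2}).
\]

On the other hand, $w^*\le v^*$ everywhere. For $x\in B(z,\eps r)$ and $y\in Y$ we also have
\begin{align*}
\ip xy-w(y)&\le\ip xy-q(y)-\eps r^2\\
&=\bigl(\ip xp-v(p)\bigr)+\bigl(\ip{x-z}{y-p}-\eps|y-p|^2\bigr)-\eps r^2\\
&\le v^*(x)+\frac{|x-z|^2}{4\eps}-\eps r^2\ \le\ v^*(x)-\tfrac34\eps r^2.
\end{align*}
So $w^*\le v^*-\frac34\eps r^2$ on $B(z,\eps r)$. Since $v$ is a minimiser,
\[
0\le J(w)-J(v)\le-\tfrac34\eps r^2\mu(B(z,\eps r))+O(r^{n+2}),
\]
and the lemma follows.
\end{proof}

\begin{remark}
The ingredients have precedents. The functional $J$ is Kantorovich's dual functional with one integral replaced by a logarithmic term, much as in the theory of moment measures \cite{CK}, where the signs differ. Regularity of transport potentials is imposed as a constraint in \cite{PAC}. Sliding paraboloids is familiar from the Aleksandrov--Bakelman--Pucci estimate. Up to scaling $f_K$ is a proximal map, and such maps also appear in G\'asp\'ar's recent solution \cite{Gaspar} of a related classical problem, that of mapping any set of positive measure onto a cube by a Lipschitz function. We use no result from these papers.
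\end{remark}

\subsection{Computability of the minimiser}

As in Galicki's effective Brenier theorem \cite{G15}, computability comes from uniqueness and effective compactness. Call $\mu$ \emph{computable} if $\int h\,d\mu$ can be computed from a name of a Lipschitz function $h$ on $Y$ and a bound on its Lipschitz constant.

\begin{lemma}\label{l_comp}
If $\mu$ is computable, then $f_K$ is computable uniformly in $K$.
\end{lemma}

\begin{proof}
We recall how to find the unique minimiser of a computable $C$-Lipschitz function on a compact metric space with computable finite $2^{-k}$-nets. Evaluate the function on the $k$th net to within $2^{-k}$, and keep the points whose computed value is within $(C+2)2^{-k}$ of the least one. Some kept point is within $2^{-k}$ of the minimiser. All kept points have values within $O(2^{-k})$ of the minimum, so by compactness and uniqueness the diameter of the kept set tends to $0$. Wait until this diameter and $2^{-k}$ are both small, and output any kept point.

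The space $\V_0$ has such nets. Let $\delta>0$ be rational and let $v\in\V_0$. The convex function $v(y)-\eps|y|^2$ is within $2n\delta$ of the maximum of supporting affine functions $\ip ay+b$ taken at a finite $\delta$-dense set of interior points of $Y$. Here $|a|\le n$ and $|b|\le2n^2$. Round all coefficients towards $0$ to multiples of $\delta$, subtract the value of the resulting maximum at $0$, and add $\eps|y|^2$. This gives an element of $\V_0$ within $8n\delta$ of $v$. There are finitely many rounded pairs $(a,b)$ within the stated bounds, so all functions of this form can be listed from $K$ and $\delta$.

Since $v^*$ is $\sqrt n$-Lipschitz and computable from $v$, the functional $J$ is computable, and the procedure above computes $v_K$. Given a name of $x$, the same procedure applied to $y\mapsto v_K(y)-\ip xy$ on $Y$ computes $f_K(x)$.
\end{proof}

\subsection{Application to points that are not computably random}

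\begin{proof}[Proof of Theorem \ref{t_main}, $(2)\Rightarrow(1)$]
Let $z$ fail to be computably random. After an integer translation, $z\in[0,1)^n$. Take a computable martingale $M$ on $\D^0$ that is unbounded along $z$, normalised so that $M([0,1)^n)=1$. It defines a probability measure on Cantor space, in which the cylinder coding a cube $Q\subseteq[0,1)^n$ has mass $M(Q)\lambda(Q)$. Let $\mu$ be the image of this measure on $Y$ under binary decoding.

The measure $\mu$ is computable. Indeed, if $h$ is $L$-Lipschitz, then $\int h\,d\mu$ is within $L\sqrt n\,2^{-k}$ of $\sum_Q M(Q)\lambda(Q)h(c_Q)$, where $Q$ runs over the dyadic subcubes of $[0,1)^n$ of side $2^{-k}$ and $c_Q$ is a corner of $Q$. Moreover
\[
\mu\bigl(B(z,\sqrt n\,2^{-k})\bigr)\ge2^{-nk}M(Q^0_k(z)),
\]
so $\mu(B(z,r))$ is not $O(r^n)$.

The functions $f_K$ associated with $\mu$ are monotone and take values in $Y$. By Lemma \ref{l_comp} they are uniformly computable. Hence
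\[
F=\sum_{j\ge0}2^{-j}f_{4^j}
\]
is a computable monotone function from $\R^n$ to $\R^n$. For each $j$, monotonicity of the other summands and Lemma \ref{l_key} give points $x$ arbitrarily close to $z$ with
\[
\ip{F(x)-F(z)}{x-z}\ge2^{-j}\ip{f_{4^j}(x)-f_{4^j}(z)}{x-z}>2^j|x-z|^2.
\]
Thus $\limsup_{x\to z}|F(x)-F(z)|/|x-z|=\infty$, and $F$ is not differentiable at $z$.
\end{proof}

\end{document}
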